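\documentclass{amsart}
\usepackage{amssymb}
\usepackage{csquotes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Cantor}{2^{\omega}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uh}{{\upharpoonright}}

\title{Complete quasi-orders and universal graphs on Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 05C60, 68Q32}

\begin{document}
\begin{abstract}
We show that there is no complete $G_\delta$ quasi-order under Borel
reducibility. In fact, no Borel quasi-order lies above all partial orders that
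are the union of an open set and a closed set. Thus complete quasi-orders exist
only at the first level of the Borel hierarchy. We also show that an analytic
graph receives a Borel homomorphism from every forest that is closed off the
diagonal if and only if it has a perfect clique, and that there is no universal
closed forest or closed triangle-free graph. All of this comes from one family
of forests, indexed by well-founded trees, whose connectedness relations are
learnable in the limit.
\end{abstract}
\maketitle

\section{Introduction}

Many theorems of descriptive set theory answer an instance of the following
problem.

\begin{displayquote}
Fix a class $\mathcal C$ of binary relations on Polish spaces. Find one
$S\in\mathcal C$ into which every $R\in\mathcal C$ can be mapped by a Borel
function $f$.
\end{displayquote}
What is demanded of $f$ depends on the class. For equivalence relations and
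quasi-orders, $f$ must be a \emph{reduction}, and a solution $S$ is called
\emph{complete}:
\begin{displayquote}
$x\mathrel{R}y$ if and only if $f(x)\mathrel{S}f(y)$.
\end{displayquote}
For graphs, $f$ must be a \emph{homomorphism}, and a solution is called
\emph{universal}:
\begin{displayquote}
If $x\mathrel{R}y$, then $f(x)\mathrel{S}f(y)$.
\end{displayquote}

There are complete analytic and complete $K_\sigma$ quasi-orders~\cite{LR,R}.
For the classes of the Borel hierarchy, the first negative answers are very
recent. Rossegger, Slaman, and Steifer~\cite{RSS} identified the $\bSigma^0_2$
equivalence relations with those that are learnable in the limit, and recalled
the old question whether there is a complete one. Wang showed that there is
not~\cite{W1}, and then that no Borel equivalence relation lies above all of
them~\cite{W2}. This finishes the problem for equivalence relations. It also
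rules out a complete quasi-order in any Borel class containing $\bSigma^0_2$.
But it cannot reach the class $\bPi^0_2$. Every $G_\delta$ equivalence relation
is smooth~\cite{HKL}, so here a complete equivalence relation does exist, namely
equality on $\Cantor$.

For graphs, Day and Marks~\cite{DM} proved that there is no universal bipartite
Borel graph. They use a jump operator that raises Borel complexity and creates
cycles. Their theorem therefore does not apply to a fixed Borel class or to
forests. This leaves the following questions, which are not considered
in~\cite{RSS} and, to our knowledge, have not been answered elsewhere.

\begin{displayquote}
Is there a complete $G_\delta$ quasi-order? Is there a universal graph among
the forests, or among the triangle-free graphs, of a given Borel class?
\end{displayquote}

We answer both negatively. For every Borel quasi-order we find a $\bDelta^0_2$
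partial order that does not reduce to it (Theorem~\ref{thm:orders}). This
completes the list of Borel classes that have a complete quasi-order
(Corollary~\ref{cor:classes}). For graphs we determine all possible upper
bounds: an analytic graph lies above every forest that is closed off the
diagonal only if it has a perfect clique, in which case it lies above every
Borel graph (Theorem~\ref{thm:graphs}). We also characterize the finite sets of
forbidden oriented graphs that admit a universal Borel digraph
(Theorem~\ref{thm:duality}), and we strengthen Wang's theorem by giving
treeable examples (Theorem~\ref{thm:treeable}).

Our method has parallels in~\cite{RSS}. There, a learner that is correct on all inputs
is run on Cohen generic inputs. The definability of forcing turns its behaviour
into a simple formula, and transitivity is applied to generic points to compare
different runs. Relations indexed by trees then tie learnability to
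well-foundedness. We too use generic inputs and trees. In
Section~\ref{sec:forests} we attach graphs to each tree $T$. When $T$ is
well-founded, one of them is a forest with a learnable connectedness relation.
In Section~\ref{sec:complexity} we observe that correctness of a homomorphism
on the generic edge is an analytic condition, and that a branch through $T$
assembles generic edges into a clique. The boundedness theorem does the rest.
The applications are in Section~\ref{sec:casestudy}.

Two other ingredients are borrowed. Using boundedness to exclude universal
objects is classical, see Bourgain~\cite{B}. Corollary~\ref{cor:finite} is
modelled on the sparse incomparability lemma of Ne\v{s}et\v{r}il and
R\"odl~\cite{NR} for finite graphs. Acyclic Borel graphs with no Borel
homomorphism to a given countable graph go back to Kechris, Solecki, and
Todorcevic~\cite{KST}. The difficulty here is that the target is uncountable.

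A \emph{graph} on $X$ is a symmetric irreflexive subset of $X^2$, and a
\emph{forest} is a graph without cycles. Paths and cycles do not repeat
vertices. A graph on a Polish space is \emph{closed} if it is closed in $X^2$,
and \emph{relatively closed} if it is closed in the complement of the diagonal.
Our reference for descriptive set theory is~\cite{K}. We use without comment
that the preimage of a comeager set under a continuous open map is comeager.

\section{Forests built from trees}\label{sec:forests}

\subsection{Systems}
Our graphs are inverse limits of countable graphs. Throughout,
$T\subseteq\omega^{<\omega}$ is a non-empty tree and $T_k=T\cap\omega^k$.

\begin{definition}\label{def:system}
A \emph{$T$-system} consists of the following data for each $k\in\omega$:
\begin{itemize}
\item a graph $G_k$ on a countable set $V_k$, and a map $\pi:V_{k+1}\to V_k$;
\item a colouring $c_k:V_k\to 2^{k+1}$ by binary strings of length $k+1$, which
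gives adjacent vertices different colours;
\item a set $\B_k$ of cliques of $G_k$, called \emph{blocks}, each with exactly
one vertex of every colour, and a labelling $\lambda:\B_k\to T_k$.
\end{itemize}
We call $v'$ a \emph{lift} of $v$ if $\pi v'=v$. We require the following.
\begin{itemize}
\item[(S1)] $\B_0=\{V_0\}$. In particular, $G_0$ is a single edge.
\item[(S2)] The colour of $v\in V_{k+1}$ extends that of $\pi v$. If $u,v$ are
adjacent in $G_{k+1}$, then $\pi u,\pi v$ are equal or adjacent. If
$B\in\B_{k+1}$, then $\pi B\in\B_k$ and $\lambda(B)$ extends $\lambda(\pi B)$.
\item[(S3)] Every vertex has a lift. If $u,v$ are adjacent in $G_k$, then every
lift of $u$ is adjacent to infinitely many lifts of $v$.
\item[(S4)] Suppose that $B\in\B_k$, that $t\in T_{k+1}$ extends $\lambda(B)$,
and that $u',v'$ are adjacent lifts of two distinct vertices of $B$. Then some
$B'\in\B_{k+1}$ contains $u'$ and $v'$ and has $\pi B'=B$ and $\lambda(B')=t$.
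\end{itemize}
\end{definition}

The \emph{limit} of a system is the zero-dimensional Polish space
\[ X=\Big\{x\in\prod_k V_k: \forall k\ \pi x_{k+1}=x_k\Big\} \]
together with the graph $G$ in which distinct $x,y$ are adjacent if, for every
$k$, the vertices $x_k,y_k$ are equal or adjacent. The graph $G$ is relatively
closed, so it is a Polish space of ordered pairs. The colourings combine to a
continuous map $c:X\to\Cantor$, given by $c(x)=\bigcup_k c_k(x_k)$.

For adjacent $u,v\in V_k$ we put
\[ [u]=\{x\in X:x_k=u\},\qquad [u,v]=\{(x,y)\in G: x_k=u,\ y_k=v\}, \]
and we use the first notation for every $u\in V_k$. By (S3) these sets are
non-empty. They form bases for $X$ and for $G$, respectively.

\begin{lemma}\label{lem:endpoints}
If $D\subseteq X$ is comeager, then $G\cap D^2$ is comeager in $G$.
\end{lemma}
\begin{proof}
Repeated use of (S3) shows that $(x,y)\mapsto x$ maps $[u,v]$ onto $[u]$. So
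this map is continuous and open, and by symmetry so is $(x,y)\mapsto y$.
\end{proof}

\subsection{Free systems}
To get a forest in the limit, we glue the blocks together as loosely as (S4)
allows.

\begin{definition}\label{def:free}
A system is \emph{free} if the following hold for every $k$.
\begin{itemize}
\item[(F1)] Distinct blocks in $\B_{k+1}$ share at most two vertices.
\item[(F2)] For every cycle $C$ of $G_{k+1}$ there are $B\in\B_{k+1}$ and
$o,o'\in B$ with $\pi o\neq\pi o'$ such that the set $N=B\setminus\{o,o'\}$
meets $C$, and every vertex of $C\cap N$ has both of its neighbours along $C$
in $B$.
\end{itemize}
\end{definition}

In a free system, every cycle of $G_{k+1}$ has three consecutive vertices that
form a triangle, and every triangle lies in exactly one block.

\begin{proposition}\label{prop:exists}
For every $T$ there is a free $T$-system.
\end{proposition}
\begin{proof}
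Level $0$ is determined by (S1). Given level $k$, we build level $k+1$ in
$\omega$ steps, starting from the empty graph. A step chooses a clique $O$ of at
most two existing vertices, adds a finite set $N$ of new vertices, and makes
$N\cup O$ a clique. No other edges are added. There are three kinds of tasks.
\begin{itemize}
\item[(a)] Given $u\in V_k$, take $O=\emptyset$ and add one lift of $u$.
\item[(b)] Given adjacent $u,v\in V_k$ and an existing lift $u'$ of $u$, take
$O=\{u'\}$ and add one lift of $v$.
\item[(c)] Given $B$, $t$, and existing $u',v'$ as in (S4), take
$O=\{u',v'\}$. For each $s\in 2^{k+2}$ other than the colours of $u'$ and $v'$,
add a vertex of colour $s$ that lifts the vertex of $B$ of colour $s\uh(k+1)$.
Declare $N\cup O$ to be a block with label $t$.
\end{itemize}
In (a) and (b) the colour of the new vertex is the colour of its projection
followed by $0$. Only countably many tasks ever arise, so we can perform each of
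them infinitely often. Every step preserves (S2), and the tasks ensure (S3) and
(S4).

A block meets any earlier block in a subset of its own set $O$, which gives
(F1). For (F2), consider the last step that adds a vertex of $C$, and let $N,O$
belong to this step. If $w\in C\cap N$, then both neighbours of $w$ along $C$
exist at the end of the step. Later steps add no edges between existing
vertices, so these neighbours lie in $N\cup O$. Hence $|N\cup O|\geq 3$ and the
step is of kind (c). Take $B=N\cup O$ and $\{o,o'\}=O$.
\end{proof}

\begin{proposition}\label{prop:forest}
If $T$ is well-founded, then the limit of a free $T$-system is a forest.
\end{proposition}
\begin{proof}
A cycle of $G$ projects to a cycle of $G_k$ for all large $k$. So some three
consecutive points $x,y,z$ of the cycle project to a triangle at infinitely many
levels, and hence, by (S2), at all large levels. For large $k$, let $B_k$ be the
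unique block containing $x_k,y_k,z_k$. The block $\pi B_{k+1}$ also contains
these vertices, so $\pi B_{k+1}=B_k$. The labels $\lambda(B_k)$ then define a
branch through $T$, a contradiction.
\end{proof}

\subsection{Learning connectedness}
An equivalence relation $E$ on $X$ is \emph{learnable} if there are continuous
maps $l_n:X^\omega\times X\to\omega$ such that, whenever $y$ is equivalent to
some term of $(x^i)_{i\in\omega}$, the values $l_n((x^i)_i,y)$ stabilize on an
index $i$ with $y\mathrel{E}x^i$. By~\cite{RSS}, this holds if and only if $E$
is $\bSigma^0_2$.

A learner for connectedness would like to guess a finite approximation to a
path and keep it until it is refuted. The danger is that the approximations at
later levels may all exist and yet fail to converge to a path. Freeness removes
this danger.

Call a path $P=(p_0,\dots,p_n)$ of $G_k$ \emph{straight} if $p_{i-1}$ and
$p_{i+1}$ are never adjacent. For $m\geq k$, an \emph{$m$-lift} of $P$ is a path
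$(a_0,\dots,a_n)$ of $G_m$ in which each $a_i$ projects to $p_i$. By (S2), lifts
of straight paths are straight, and an $(m+1)$-lift projects to an $m$-lift.

\begin{lemma}\label{lem:unique}
In a free system, two $m$-lifts of a straight path that have the same endpoints
are equal.
\end{lemma}
\begin{proof}
We use induction on $m$. The case $m=k$ is trivial. Let $(a_i)$ and $(b_i)$ be
$(m+1)$-lifts with the same endpoints. By induction $\pi a_i=\pi b_i$ for all
$i$. If the lifts differ, choose $i+2\leq j$ with $a_i=b_i$, $a_j=b_j$, and
$a_l\neq b_l$ for $i<l<j$. Since the $p_l$ are distinct,
\[ C=(a_i,a_{i+1},\dots,a_j,b_{j-1},\dots,b_{i+1}) \]
is a cycle. Take $B$, $o$, $o'$, and $N$ as in (F2). Both lifts are straight, so
no $a_l$ or $b_l$ with $i<l<j$ lies in $N$. Hence $N$ contains $a_i$ or $a_j$,
and by symmetry we may assume that it contains $a_i$. Then $a_{i+1}$ and
$b_{i+1}$ are distinct elements of $B\setminus N=\{o,o'\}$. But they have the
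same projection, a contradiction.
\end{proof}

For a symmetric open set $J\subseteq\Cantor\times\Cantor$, let $G^J$ be the
graph of those edges $(x,y)\in G$ with $(c(x),c(y))\in J$.

\begin{proposition}\label{prop:learnable}
Let $G$ be the limit of a free $T$-system with $T$ well-founded. Then the
connectedness relation of every $G^J$ is $\bSigma^0_2$, and hence learnable.
\end{proposition}
\begin{proof}
For a straight path $P$ of $G_k$, let
\[ C_P=\{(x,y): \text{for all $m\geq k$ there is an $m$-lift of $P$ from $x_m$
to $y_m$}\}. \]
The condition at level $m$ depends only on $x_m$ and $y_m$, so $C_P$ is closed.
If $(x,y)\in C_P$, then by Lemma~\ref{lem:unique} the witnessing lifts project
to one another. They therefore define a path of $G$ from $x$ to $y$ that
projects to $P$.

Call $P$ \emph{admissible} if it is straight and, for any two consecutive
vertices of $P$, every pair of reals extending their colours lies in $J$. If $P$
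is admissible, then the pairs in $C_P$ are connected in $G^J$. Conversely, take
a path of $G^J$. As $G$ has no triangles and $J$ is open, its projection to any
large enough level is an admissible path $P$, and its endpoints form a pair in
$C_P$. So the connectedness relation is the union of the countably many closed
sets $C_P$ with $P$ admissible.
\end{proof}

\section{Complexity of homomorphisms}\label{sec:complexity}

The proofs in this section rely on two classical results. Novikov's theorem says
that if $W$ is a standard Borel space, $Z$ is Polish, and $A\subseteq W\times Z$
is analytic, then $\{w:A_w\text{ is comeager}\}$ is analytic~\cite[29.22]{K}.
The boundedness theorem says that the ranks of the trees in an analytic set of
well-founded trees are bounded below $\omega_1$~\cite[31.2]{K}.

Fix an analytic set $R\subseteq(\Cantor\times\Cantor)^2$. Given a system and a
partial function $f:X\to\Cantor$, we call an edge $(x,y)\in G$ \emph{good for
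$f$} if $f(x)$ and $f(y)$ are defined and
\[ \big((c(x),f(x)),(c(y),f(y))\big)\in R. \]
To say that some Borel function makes all edges good involves a universal
quantifier over edges. We avoid it by asking only that the Cohen generic edge
be good.

A \emph{code} is a map $\phi$ from the disjoint union of the $V_k$ to
$2^{<\omega}$ such that $\phi(v)$ always extends $\phi(\pi v)$. It defines the
partial Borel function $f_\phi(x)=\bigcup_k\phi(x_k)$, whose domain is the set
of $x$ for which this union is infinite. Let $\mathcal A_R$ be the set of trees
$T$ for which there are a $T$-system and a code $\phi$ such that comeager many
edges are good for $f_\phi$.

\begin{lemma}\label{lem:code}
If there are a $T$-system and a Baire measurable $f:X\to\Cantor$ for which all
edges are good, then $T\in\mathcal A_R$.
\end{lemma}
\begin{proof}
The restriction of $f$ to some dense $G_\delta$ set $D$ is continuous. For
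$v\in V_k$, let $\phi(v)$ be the longest string of length at most $k$ that is an
initial segment of $f(x)$ for all $x\in D\cap[v]$. Then $\phi$ is a code, and
$f_\phi$ agrees with $f$ on $D$. Now apply Lemma~\ref{lem:endpoints}.
\end{proof}

\begin{lemma}\label{lem:analytic}
The set $\mathcal A_R$ is analytic.
\end{lemma}
\begin{proof}
We may take each $V_k$ to be a subset of $\omega$. A triple $w$ consisting of a
tree $T$, a $T$-system, and a code is then given by countably many relations on
$\omega$, subject to Borel conditions. So these triples form a standard Borel
space $W$.

By (S3), an ordered edge $(u,v)$ of $G_k$ has infinitely many lifts to ordered
edges of $G_{k+1}$. List them according to a fixed enumeration of $\omega^2$,
and do the same at all later levels. This gives a homeomorphism
$h^w_{k,u,v}:\omega^\omega\to[u,v]$, and $h^w_{k,u,v}(z)$ is a Borel function of
$(w,z)$. For fixed $k,u,v$, consider the set of $(w,z)$ such that either $(u,v)$
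is not an edge of $G_k$, or $h^w_{k,u,v}(z)$ is good for $f_\phi$. This set is
analytic, because $R$ is. By Novikov's theorem, so is the set $W_{k,u,v}$ of
those $w$ at which its section is comeager.

The sets $[u,v]$ form a countable open cover of $G$. Hence comeager many edges
are good for $f_\phi$ if and only if $w\in\bigcap_{k,u,v}W_{k,u,v}$. The set
$\mathcal A_R$ is the projection of this intersection.
\end{proof}

The next lemma is where the blocks are used. Along a branch of $T$ they converge
to perfect cliques, and a generic edge of a generic such clique is a generic
edge of $G$.

\begin{lemma}\label{lem:branch}
If $\mathcal A_R$ contains an ill-founded tree, then there is a Borel function
$g:\Cantor\to\Cantor$ such that
\begin{equation}\tag{$\ast$}\label{eq:generic}
\big((a,g(a)),(a',g(a'))\big)\in R\quad\text{for comeager many }
(a,a')\in\Cantor\times\Cantor.
\end{equation}
\end{lemma}
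\begin{proof}
Let $b$ be a branch through $T\in\mathcal A_R$, and fix a $T$-system and a code
$\phi$ witnessing $T\in\mathcal A_R$. Consider the Polish space
\[ Q=\Big\{(B_k)_k\in\prod_k\B_k:\forall k\ \big(\pi B_{k+1}=B_k\text{ and }
\lambda(B_k)=b\uh k\big)\Big\}. \]
For $q=(B_k)_k\in Q$ and $a\in\Cantor$, let $q(a)$ be the sequence whose $k$th
term is the vertex of $B_k$ of colour $a\uh(k+1)$. By (S2) we have $q(a)\in X$
and $c(q(a))=a$. Blocks are cliques, so we obtain a continuous map
\[ e:Q\times\{(a,a'):a\neq a'\}\to G,\qquad e(q,a,a')=(q(a),q(a')). \]

We claim that $e$ is open. Its domain has a basis consisting of the sets
\[ U=\{(q,a,a'): B_k=B,\ s\subseteq a,\ s'\subseteq a'\}, \]
where $B\in\B_k$ has label $b\uh k$ and $s,s'\in2^{k+1}$ are distinct. Let $u,v$
be the vertices of $B$ of colours $s,s'$. Clearly $e(U)\subseteq[u,v]$.
Conversely, let $(x,y)\in[u,v]$. Put $B_k=B$, and let the earlier $B_m$ be its
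projections. Given $B_m\ni x_m,y_m$ with $m\geq k$ and label $b\uh m$, use (S4)
to find $B_{m+1}\ni x_{m+1},y_{m+1}$ with $\pi B_{m+1}=B_m$ and label
$b\uh(m+1)$. Then $q=(B_m)_m$ lies in $Q$, the triple $(q,c(x),c(y))$ lies in
$U$, and $e$ maps it to $(x,y)$. Thus $e(U)=[u,v]$, which proves the claim. The
case $k=0$ also shows that $Q$ is non-empty.

It follows that $e(q,a,a')$ is good for $f_\phi$ for comeager many $(q,a,a')$.
By the Kuratowski--Ulam theorem, there is one $q\in Q$ for which this holds for
comeager many $(a,a')$. Let $g(a)=f_\phi(q(a))$ where this is defined, and
$g(a)=0^\omega$ elsewhere.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R\subseteq(\Cantor\times\Cantor)^2$ be analytic, and suppose that no Borel
function $g$ satisfies \eqref{eq:generic}. Then there is $\alpha<\omega_1$ such
that, for every well-founded $T$ of rank at least $\alpha$ and every $T$-system,
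no Baire measurable $f:X\to\Cantor$ makes all edges good.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:analytic} and~\ref{lem:branch}, $\mathcal A_R$ is an analytic
set of well-founded trees. Choose $\alpha<\omega_1$ above all their ranks, and
apply Lemma~\ref{lem:code}.
\end{proof}

Most of our applications use the following special case. It says that a finite
system of analytic binary constraints that has no solution can be unfolded into
a closed forest that has no Borel solution.

\begin{corollary}\label{cor:finite}
Let $n\geq2$, let $Y$ be Polish, and let $R_{ij}\subseteq Y^2$ be analytic for
$i<j<n$. Suppose that there are no $y_0,\dots,y_{n-1}$ with
$(y_i,y_j)\in R_{ij}$ for all $i<j$. Then there are a zero-dimensional Polish
space $X$, a partition of $X$ into clopen sets $X_0,\dots,X_{n-1}$, and a closed
forest $A$ on $X$ such that:
\begin{enumerate}
\item No $X_i$ contains an edge of $A$.
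\item No Baire measurable $f:X\to Y$ satisfies $(f(x),f(y))\in R_{ij}$ for all
$i<j$ and all $(x,y)\in A\cap(X_i\times X_j)$.
\item For every symmetric $I\subseteq n\times n$, the connectedness relation of
the graph $A\cap\bigcup_{(i,j)\in I}(X_i\times X_j)$ is $\bSigma^0_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Using a Borel injection, regard $Y$ as a subset of $\Cantor$. Put
$R_{ji}=R_{ij}^{-1}$ for $i<j$, and $R_{ii}=\Cantor\times\Cantor$. Partition
$\Cantor$ into non-empty clopen sets $U_0,\dots,U_{n-1}$, and let
\[ R=\bigcup_{i,j<n}\{((a,y),(a',y')): a\in U_i,\ a'\in U_j,\
(y,y')\in R_{ij}\}. \]
Suppose that $g$ satisfies \eqref{eq:generic}. Then for comeager many
$(a_0,\dots,a_{n-1})\in\prod_iU_i$ we have $(g(a_i),g(a_j))\in R_{ij}$ for all
$i<j$, contrary to the hypothesis. So Theorem~\ref{thm:main} applies.

Let $(X,G)$ be the limit of a free $T$-system, where $T$ is well-founded of
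large enough rank. Put $X_i=c^{-1}(U_i)$, and let $A$ consist of the edges of
$G$ whose endpoints lie in different $X_i$. Then $A$ is closed in $X^2$ and
satisfies (1), and it is a forest by Proposition~\ref{prop:forest}. A function
as in (2) would make all edges of $G$ good, so there is none. The graphs in (3)
have the form $G^J$ with $J$ clopen, so (3) follows from
Proposition~\ref{prop:learnable}.
\end{proof}

\section{Case study}\label{sec:casestudy}

We now apply these results to quasi-orders, graphs, digraphs, and equivalence
relations.

\subsection{Quasi-orders}
Transitivity is a constraint on triangles, so three colours suffice.

\begin{theorem}\label{thm:orders}
For every Borel quasi-order $\preceq$ on a Polish space there is a partial order
$\leq$ on a zero-dimensional Polish space that is not Borel reducible to
$\preceq$, has no chain of four elements, and is the union of an open set and a
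closed set.
\end{theorem}
\begin{proof}
Let $R_{01}$ and $R_{12}$ be $\preceq$, and let $R_{02}$ be its complement.
These sets are Borel, and by transitivity the hypothesis of
Corollary~\ref{cor:finite} holds with $n=3$. Take $X_0,X_1,X_2$ and $A$ from the
corollary. Let $x<y$ if
\[ (x,y)\in A\cap\big((X_0\times X_1)\cup(X_1\times X_2)\big)
\quad\text{or}\quad (x,y)\in(X_0\times X_2)\setminus A. \]
If $x<y<z$, then $x\in X_0$, $y\in X_1$, $z\in X_2$, and both $(x,y)$ and
$(y,z)$ are edges of $A$. As $A$ is a forest, $(x,z)\notin A$, so $x<z$. Hence
the union $\leq$ of $<$ with the diagonal is a partial order, and its chains
have at most three elements. The first displayed set and the diagonal are
closed, and the second displayed set is open.

Suppose that $f$ is a Borel reduction of $\leq$ to $\preceq$. If $(x,y)$ is an
edge of $A$ in $X_0\times X_1$ or $X_1\times X_2$, then $x\leq y$, so
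$f(x)\preceq f(y)$. If it is an edge in $X_0\times X_2$, then $x\not\leq y$, so
$f(x)\not\preceq f(y)$. This contradicts Corollary~\ref{cor:finite}(2).
\end{proof}

\begin{corollary}\label{cor:classes}
Let $\Gamma$ be one of $\bSigma^0_\xi$, $\bPi^0_\xi$, $\bDelta^0_\xi$, where
$1\leq\xi<\omega_1$. There is a complete $\Gamma$ quasi-order if and only if
$\xi=1$. In particular, there is no complete $G_\delta$ quasi-order.
\end{corollary}
\begin{proof}
The orders in Theorem~\ref{thm:orders} are $\bDelta^0_2$, which deals with
$\xi\geq2$. The case $\xi=1$ is known, and we recall the argument.

The equivalence classes associated with an open quasi-order are open, so there
are countably many of them. Thus a universal countable partial order on the
discrete space $\omega$ is complete for both $\bSigma^0_1$ and $\bDelta^0_1$.

Now let $\preceq$ be closed, and write its complement as a union of open
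rectangles $U_n\times U'_n$. The downward closure $D_n$ of $U'_n$ is analytic
and disjoint from $U_n$. If an analytic set is disjoint from $D_n$, then so is
its upward closure, which is again analytic. Starting from $U_n$, we alternately
take upward closures and apply Lusin's separation theorem. The union of the
resulting sets is an upward closed Borel set $S_n\supseteq U_n$ disjoint from
$D_n$. Then $x\mapsto\{n:x\in S_n\}$ reduces $\preceq$ to inclusion on
$\Cantor$, which is closed.
\end{proof}

On Cantor space the $F_\sigma$ quasi-orders are $K_\sigma$, so there is a
complete one among them~\cite{LR,R}. Compactness does not help on the dual side.

\begin{corollary}
No Borel quasi-order lies above all $G_\delta$ partial orders on $\Cantor$.
\end{corollary}
\begin{proof}
Embed the space of Theorem~\ref{thm:orders} into $\Cantor$ as a $G_\delta$ set,
and take the union of $\leq$ with the diagonal of $\Cantor$.
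\end{proof}

\subsection{Graphs}
A \emph{perfect clique} is a clique homeomorphic to $\Cantor$.

\begin{theorem}\label{thm:graphs}
Let $H$ be an analytic graph on a Polish space. The following are equivalent.
\begin{enumerate}
\item $H$ has a perfect clique.
\item Every Borel graph has a Borel homomorphism to $H$.
\item Every relatively closed forest has a Baire measurable homomorphism to $H$.
\end{enumerate}
Furthermore, if $H$ has no clique of size $n$, where $2\leq n<\omega$, then some
closed forest with a continuous $n$-colouring has no Baire measurable
homomorphism to $H$.
\end{theorem}
\begin{proof}
(1)$\implies$(2). Any Borel injection into the clique is a homomorphism.

(2)$\implies$(3) is trivial.

(3)$\implies$(1). Using a Borel injection, regard the vertex set of $H$ as a
subset of $\Cantor$, and let
\[ R=\{((a,y),(a',y')):(y,y')\in H\}. \]
By Propositions~\ref{prop:exists} and~\ref{prop:forest}, every well-founded $T$
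has a system whose limit is a relatively closed forest. By (3), some Baire
measurable function makes all its edges good. So the conclusion of
Theorem~\ref{thm:main} fails, and there is a Borel $g$ with $(g(a),g(a'))\in H$
for comeager many $(a,a')$. By Mycielski's theorem~\cite[19.1]{K}, there is a
Cantor set $P$ such that this holds for all distinct $a,a'\in P$. As $H$ is
irreflexive, $g$ is injective on $P$. Hence $g(P)$ is an uncountable analytic
clique of $H$, and it contains a Cantor set in the original topology.

For the last statement, apply Corollary~\ref{cor:finite} with all $R_{ij}=H$.
\end{proof}

\begin{corollary}\label{cor:graphs}
Let $\Gamma$ be a class of analytic sets that contains the closed sets, and let
$n\geq3$. There is no universal graph among the $\Gamma$ forests, among the
bipartite $\Gamma$ graphs, or among the $\Gamma$ graphs without a clique of size
$n$.
\end{corollary}
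\begin{proof}
Each of these classes contains all closed forests, and none of its members has
a clique of size $n$.
\end{proof}

Answering a question of Kechris and Marks, Day and Marks~\cite{DM} constructed a
Borel graph that has no Borel homomorphism to a locally countable Borel graph,
although each of its components has a countable Borel colouring. We obtain an
example that is a forest and needs only two colours on each component.

\begin{corollary}
There is a relatively closed forest with no Borel homomorphism to any locally
countable Borel graph. Each of its components has a Borel $2$-colouring.
\end{corollary}
\begin{proof}
There is a countable Borel equivalence relation $E_\infty$ into which every
countable Borel equivalence relation reduces by a Borel injection~\cite{DJK}.
Let $H$ be $E_\infty$ without the diagonal. The connectedness relation of a
locally countable Borel graph is a countable Borel equivalence relation, so
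every such graph has a Borel homomorphism to $H$. All cliques of $H$ are
countable, so Theorem~\ref{thm:graphs} gives the forest.

In a Borel forest, the set of points at distance $m$ from a given point is an
injective continuous image of a Borel set of paths, and is therefore Borel.
Colour each component by the parity of the distance from one of its points.
\end{proof}

Theorem~\ref{thm:graphs} and Corollary~\ref{cor:finite} answer the following
question positively when $G$ is complete or finite. We do not know the answer in
general.

\begin{question}
Suppose that $G$ and $H$ are Borel graphs with no Borel homomorphism from $G$ to
$H$. Is there a Borel forest that has a Borel homomorphism to $G$ but none to
$H$?
\end{question}

\subsection{Forbidden digraphs}
A \emph{digraph} is an arbitrary binary relation, and an \emph{oriented graph}
is a digraph without loops or pairs of opposite arcs. We write $F\to D$ if there
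is a homomorphism from $F$ to $D$. Two digraphs are \emph{equivalent} if each
has a homomorphism to the other.

Let $\F$ be a non-empty finite set of finite connected oriented graphs, each
with at least one arc. Let $\mathrm{Forb}(\F)$ be the class of Borel digraphs
$D$ such that $F\not\to D$ for all $F\in\F$. Discarding members of $\F$ if
necessary, we assume that there are no homomorphisms between distinct members.

We need two known results. Ne\v{s}et\v{r}il and Tardif~\cite{NT} showed that for
every finite oriented tree $S$ there is a finite digraph $D_S$ such that
$D\to D_S$ if and only if $S\not\to D$. This is proved for finite $D$ and
extends to all $D$ by compactness. In particular $D_S$ has tree duality, which
is the same as having width $1$~\cite{FV}. Thornton~\cite{T} showed that if a
Borel structure has a homomorphism to a finite structure of width $1$, then it
has a Borel one.

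\begin{theorem}\label{thm:duality}
The following are equivalent.
\begin{enumerate}
\item $\mathrm{Forb}(\F)$ has a universal member.
\item Some member of $\mathrm{Forb}(\F)$ receives a Borel homomorphism from
every closed oriented forest in $\mathrm{Forb}(\F)$.
\item Every member of $\F$ is equivalent to an oriented tree.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\implies$(2) is trivial.

(2)$\implies$(3). Let $D$ be as in (2), with vertex set $Y$, and let $F\in\F$
have vertices $0,\dots,n-1$. For $i<j$, let $R_{ij}$ be $D$ if $(i,j)$ is an arc
of $F$, let it be $D^{-1}$ if $(j,i)$ is an arc, and let it be $Y^2$ otherwise.
Since $F\not\to D$, Corollary~\ref{cor:finite} applies. Let $A'$ be the union of
the sets $A\cap(X_i\times X_j)$ over the arcs $(i,j)$ of $F$. This is a closed
oriented forest with $A'\to F$, and it has no Borel homomorphism to $D$. By (2)
we have $F'\to A'$ for some $F'\in\F$. The image of $F'$ is a finite oriented
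tree $S$, and $F'\to S\to F$. Hence $F'=F$, and $F$ is equivalent to $S$.

(3)$\implies$(1). We may assume that the members of $\F$ are trees. By the two
results above, the finite digraph $\prod_{S\in\F}D_S$ lies in
$\mathrm{Forb}(\F)$ and is universal.
\end{proof}

\subsection{Equivalence relations}
Finally, we return to learnability. Wang's unbounded family~\cite{W2} consists
of coset relations of linear subspaces of $\ell_1$. We show that relations with
a closed treeing are already unbounded.

\begin{theorem}\label{thm:treeable}
For every Borel equivalence relation $F$ there is a closed forest whose
connectedness relation is learnable and is not Borel reducible to $F$.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:finite} with $n=3$, with $R_{01}=R_{12}=F$, and with
$R_{02}$ the complement of $F$. Remove from $A$ the edges between $X_0$ and
$X_2$, and let $E$ be the connectedness relation of the closed forest that
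remains. By part (3) of the corollary $E$ is $\bSigma^0_2$, so it is learnable.
Since $A$ has no cycles, the endpoints of a removed edge are not
$E$-equivalent. A Borel reduction of $E$ to $F$ would thus send the remaining
edges into $F$ and the removed edges into its complement. This contradicts part
(2) of the corollary.
\end{proof}

\end{document}
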